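\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Mi}{M_\infty}
\begin{document}

\title{Absence of Unscreened Relativistic Stars\\
in de Rham-Gabadadze-Tolley (dRGT) Massive Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static, spherically symmetric, asymptotically flat stars in dRGT massive
gravity with a flat reference metric, for all values of the two free parameters.
The algebraic constraint of this system has both screened and unscreened branches.
We prove from the full field equations that regular stars never use the unscreened
ones. As the graviton mass $m$ tends to zero, every sequence of stars with bounded
radius and pressure, non-vanishing matter content, and asymptotic mass below a fixed
fraction of $1/m$ has a subsequence converging to a star of general relativity.
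Outside an explicit parameter region, and in particular in the minimal and
next-to-minimal models, no such star exists for small $m$. Inside the region we give
an explicit criterion under which there is exactly one star with a prescribed central
pressure. We also derive a compactness bound that is independent of the equation of state.
\end{abstract}
\maketitle

\section{Introduction}

A graviton mass $m$ of the order of the Hubble rate changes gravity at cosmological
distances. The dRGT theory~\cite{dRGT,HR} introduces such a mass without the
Boulware-Deser ghost. To agree with local observations it needs the Vainshtein
mechanism~\cite{Vainshtein}, which should restore general relativity (GR) around a
mass $M$ within the radius $r_V=(M/m^2)^{1/3}$.

Relativistic stars test this mechanism in strong fields. Yamazaki, Katsuragawa,
Odintsov and Nojiri~\cite{YKON} reduced the static problem to modified
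Tolman-Oppenheimer-Volkoff (TOV) equations and a quartic equation for the radial
coordinate $\chi$ of the reference metric. Inserting the Schwarzschild metric, they
found a screened branch with $\chi/r=O(1)$ and an unscreened branch with
$\chi/r\sim(r_V/r)^{3/2}$. They argued that the absence of screening changes the
mass-radius relation substantially, as reported for the minimal model in
Ref.~\cite{KNOY}. Which branch a star actually takes, and for which parameters,
was left open.

Several works bear on this question. For weak fields and $r\ll1/m$ the constraint
becomes a quintic~\cite{KNT,CP}. Sbis\`a, Niz, Koyama and Tasinato~\cite{SNKT}
classified its branches and found that the decaying one never joins the self-shielded
one; see also Ref.~\cite{EM} for bigravity. Screened stars were obtained numerically
in Refs.~\cite{GM,Volkov}. Aoki, Maeda and Tanabe~\cite{AMT} studied the strong-field
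constraint of bigravity on GR backgrounds, confirmed their findings numerically, and
discovered a critical compactness for one class of parameters. The minimal model
does not screen static spherical sources~\cite{RP}, and Albertini, Ko\.zuszek and
Wiseman~\cite{AKW} showed that a regular center in that model requires $3p\ge\rho$.
They also obtained a pressure bound in the next-to-minimal model. These results rest
on a truncation, an assumed GR background, numerical examples, or special parameters.
They do not exclude strong-field stars that are far from GR.

The purpose of this article is to exclude such stars. We start at infinity and follow
an arbitrary regular solution inward, without assuming that it is close to GR or that
$\chi/r$ is bounded. We find that a star is either screened or does not exist
(Theorem~\ref{T1}). We then show that the necessary conditions obtained in this way
are sufficient, apart from borderline cases, and that the star is unique
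(Theorem~\ref{T2}).

\section{Stellar Structure Equations in dRGT Massive Gravity}

\subsection{Action and Ansatz}

In units $G=c=1$ the action is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R(g)-2m^2\sum_{n=0}^3\beta_n
e_n\big(\sqrt{g^{-1}f}\big)\Big]+S_{\rm mat},
\end{equation}
and the field equations are $G_{\mu\nu}+m^2I_{\mu\nu}=8\pi T_{\mu\nu}$.
We impose $\beta_0+3\beta_1+3\beta_2+\beta_3=0$ and $\beta_1+2\beta_2+\beta_3=1$,
so that flat space is a solution on which the graviton has mass $m$. (The $\beta_n$
of Ref.~\cite{YKON} have the opposite overall sign. With the action as written, ours
is the non-tachyonic choice.) The free parameters are
\begin{equation}
a=\beta_2+\beta_3,\qquad b=\beta_3,
\end{equation}
and for $b>0$ we put $\sigma=\sqrt b$ and $s=a/\sigma$. The minimal model is $a=b=0$,
and the next-to-minimal model is $b=0$, $a\neq0$.

We use the ansatz of Ref.~\cite{YKON},
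\begin{equation}
g=-N^2dt^2+F^{-2}dr^2+r^2d\Omega^2,\qquad f=-dt^2+d\chi^2+\chi^2d\Omega^2,
\end{equation}
and write
\begin{equation}
N=\e^\nu=1+n=\frac1{1+y},\qquad F=1-\phi=\sqrt{1-\frac{2M(r)}r},\qquad
\frac\chi r=1+\mu,\qquad x=mr .
\end{equation}

\subsection{Modified TOV Equations and Algebraic Constraint}

Define
\begin{gather}
P=1+2a\mu+b\mu^2,\qquad W=\mu(2+a\mu)-P,\qquad V=\mu+a\mu^2+\tfrac13b\mu^3,\nonumber\\
J=W+P/N=\mu(2+a\mu)+yP,\qquad L=\tfrac12\partial_\mu J=1+a\mu+y(a+b\mu).
\end{gather}
The components of the mass term~\cite{YKON} are then $I^t{}_t=W+PF\chi'$,
$I^r{}_r=J$ and $I^\theta{}_\theta=J+(F\chi'-\chi/r)L$. The $tt$ and $rr$ equations,
the Bianchi constraint divided by $\chi'$, and the fluid equation read
\begin{align}
M'&=4\pi\rho r^2+\tfrac12m^2r^2(W+PF\chi'),\label{tt}\\
rF^2\nu'&=M/r+4\pi pr^2-\tfrac12m^2r^2J,\label{rr}\\
rF\nu'P&=2\phi L,\label{bi}\\
p'&=-(\rho+p)\nu'.\label{fl}
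\end{align}
The $\theta\theta$ equation follows from these by the Bianchi identity.

The derivative $\chi'$ can be removed from Eq.~\eqref{tt}. We have
$r^2P\chi'=(r^3V)'-r^2W$ and $2M'=F(2r\phi)'+\phi^2$, so Eq.~\eqref{tt} is equivalent to
\begin{equation}
2FE'=8\pi\rho r^2-\phi^2+m^2r^2W\phi,\qquad E\equiv r\phi-\tfrac12m^2r^3V.\label{E}
\end{equation}
Put $\hat E=E/r^3$ and $\hat\phi=\phi/r^2=\hat E+m^2V/2$. Eliminating $\nu'$ between
Eqs.~\eqref{rr} and \eqref{bi} gives
\begin{equation}
\hat\phi\,[(2-\phi)P-4FL]+8\pi pP=m^2PJ.\label{alg}
\end{equation}
At fixed $\phi$ this is the quartic of Ref.~\cite{YKON}.

\subsection{Two Limits of the Constraint}

First consider the vacuum, and let $A=2E/(m^2r^3)$, so that $\phi=x^2(A+V)/2$.
For bounded $\mu$ and $|n|,|\phi|\le1/2$, Eq.~\eqref{alg} becomes
\begin{equation}
A(b\mu^2-1)-\mu D(\mu)=O\big((|n|+|\phi|)(1+|A|)\big),\label{weak}
\end{equation}
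where $D=3+6a\mu+(2a^2+\frac43b)\mu^2-\frac13b^2\mu^4$. Without the right-hand side,
this is the quintic of Refs.~\cite{KNT,CP,SNKT},
\begin{equation}
A=\Psi(\mu)\equiv\frac{\mu D(\mu)}{b\mu^2-1}=\frac{P\mu(2+a\mu)}{b\mu^2-1}-V.\label{Psi}
\end{equation}
Its behavior is governed by the number
\begin{equation}
s_*=\sqrt{\tfrac23(5-\sqrt{13})}\simeq0.964,
\end{equation}
which was found in Ref.~\cite{SNKT}, where it appears as $c_{56}=1/(3s_*^2)$.

\begin{lemma}\label{L1}
(i) If $b>0$ and $s<s_*$, then $\Psi'<0$ on $(-1/\sigma,0]$, and $\Psi$ has a simple
pole at $-1/\sigma$. If $b>0$ and $s>s_*$, then $\Psi'>0$ somewhere in $(-1/\sigma,0)$.
(ii) Unless $b=0$ and $a\ge0$, there are $0<c_1<c_2$ with $bc_i^2\ne1$ and
$\Psi(c_1)<\Psi(c_2)$.
\end{lemma}

\noindent{\it Proof.} We compute $\Psi'(-v/\sigma)=-H(s,v)/(1-v^2)^2$, where
\[
H=3-12sv+(6s^2+7)v^2-(2s^2+3)v^4+v^6 .
\]
With $v_*=(4-\sqrt{13})^{1/2}$ one has $s_*v_*=\sqrt{13}-3$ and
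\[
H(s_*,v)=(v-v_*)^2\Big[v^4+2v_*v^3-\tfrac{5\sqrt{13}-7}3v^2
-\tfrac{2v_*(5+2\sqrt{13})}3v+4+\sqrt{13}\Big].
\]
The bracket decreases on $[0,1]$. It is positive at $v=1$, because
$H(s,1)=4(s-1)(s-2)$. Hence $H(s_*,\cdot)\ge0$ on $[0,1]$, with a zero at $v_*$.
For $s<3/2$ and $0<v\le1$ we have $\partial_sH=-4v[3-sv(3-v^2)]<0$. For $s>1$ we have
$H(s,1/s)=(s^{-2}-1)(s^{-4}-2s^{-2}+3)<0$. Together with
$D(\pm1/\sigma)=2(s\pm1)(s\pm2)$, this proves (i).

For (ii), note that $\Psi<0$ for small $\mu>0$. If $b<0$, then $\Psi\to+\infty$ as
$\mu\to\infty$. If $b=0$ and $a<0$, then $\Psi(1/|a|)>0$. If $b>0$ and $s\ge-s_*$,
then $\Psi$ jumps from $-\infty$ to $+\infty$ at $1/\sigma$. If $b>0$ and $s<-s_*$,
we use (i) and the symmetry $(\mu,a,\Psi)\to(-\mu,-a,-\Psi)$. \hfill$\Box$

\medskip
Second, for $\phi\neq0$ define $k$ by $1+k=rF\nu'/\phi$. Then Eq.~\eqref{bi} is the
quadratic equation $(1+k)P=2L$, which was studied in Ref.~\cite{AMT}. For $b>0$ and
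$z=\sigma\mu$ it reads
\begin{equation}
z^2-1+k(1+2sz+z^2)-2\sigma y(s+z)=0,\label{quad}
\end{equation}
and its roots are
\begin{equation}
z_\pm=\frac{\sigma y-sk\pm\sqrt\Delta}{1+k},\qquad
\Delta=(1+ay)^2+(1-s^2)(by^2-k^2).\label{Delta}
\end{equation}
A GR star, with lapse normalized to $1$ at infinity, determines $y(r)$ and $k(r)$,
with $k(0)=3p(0)/\rho(0)$. It therefore determines $\Delta(r)$ and, where $\Delta\ge0$,
\begin{equation}
\chi_0=r\,(1+z_-/\sigma).
\end{equation}
Far from the star, $\Delta\to1$ and $\chi_0/r\to1-1/\sigma$. We give the other
quantities of a GR star the subscript $0$.

\subsection{Admissible Stars and Main Results}

We describe the fluid by its enthalpy $\eta=\int_0^pdp/(\rho+p)$ and fix an equation
of state on $0\le\eta\le\eta_{\max}$. The density $\rho(\eta)$ is continuous and
non-decreasing, and it is smooth and positive for $\eta>0$. A nonzero surface density
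is allowed. A star of radius $R$ has $0<\eta\le\eta_{\max}$ for $r<R$ and vacuum for
$r>R$. By Eq.~\eqref{fl}, $\eta=\nu(R)-\nu$ inside.

A solution is {\it regular} if the following hold. The functions $N$, $F$, $\chi$ are
continuous, and $C^1$ on each side of the surface. The functions $\nu$, $\hat\phi$,
$\mu$ are smooth in $r^2$ at the center. Finally $N,F,\chi'>0$, so that
$\sqrt{g^{-1}f}$ is nondegenerate with positive eigenvalues (compare Ref.~\cite{AKW}).
In particular $\mu>-1$.

A solution is {\it asymptotically flat} if $n,\phi,\mu\to0$ as $r\to\infty$.
Lemma~\ref{L2} shows that it then has a well-defined asymptotic mass
\begin{equation}
\Mi=-\tfrac34\lim_{r\to\infty}r\,\e^{mr}n .
\end{equation}
Fix arbitrary constants $R_*,M_*>0$. A regular, asymptotically flat star is
{\it admissible} if
\begin{equation}
R\le R_*,\qquad\int_0^R4\pi\rho r^2dr\ge M_*,\qquad|\Mi|\le\delta/m.\label{adm}
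\end{equation}
Here $\delta>0$ depends only on $a$ and $b$, and is fixed in Sec.~\ref{S3}. The first
two conditions keep the body from spreading out or disappearing as $m\to0$. The third
allows either sign of $\Mi$, and any size up to a fixed fraction of $1/m$. For a
Hubble-scale graviton mass, $1/m\sim10^{23}M_\odot$.

\begin{theorem}\label{T1}
Let $a,b$ be arbitrary. Every sequence of admissible stars with $m\to0$ has a
subsequence converging to a GR star with the same equation of state. Along it, $N$ and
$F$ converge uniformly on $[0,\infty)$, $\chi/r$ is uniformly bounded, and
$(R,p(0),\Mi)\to(R_0,p_0(0),M_0)$, where $M_0$ is the mass of the GR star. Moreover,
\begin{equation}
b\ge1,\qquad s\le s_*.\label{nec}
\end{equation}
The limit has $\Delta\ge0$ everywhere, and $\chi_0$ is non-decreasing on every interval
$(r,\infty)$ on which $\Delta>0$. In particular, if Eq.~\eqref{nec} fails, there is no
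admissible star for sufficiently small $m$.
\end{theorem}

\begin{theorem}\label{T2}
Let $b>1$ and $s<s_*$. Take a GR star with $R_0<R_*$, $M_0>M_*$, $\Delta>0$ on
$[0,\infty)$ and $\inf\chi_0'>0$. For every sufficiently small $m$ there is exactly one
admissible star with the same central pressure. It satisfies $R=R_0+O(m^2)$ and
$M(R)=M_0+O(m^2)$.
\end{theorem}

Throughout the proofs, $C$ denotes positive constants independent of $m$.

\section{Exterior Space-time of an Arbitrary Star}\label{S3}

\subsection{Yukawa Region}

Gruzinov and Mirbabayi~\cite{GM} observed, by counting integration constants, that the
asymptotically flat exteriors form a one-parameter family. We need a precise version.

\begin{lemma}\label{L2}
For every asymptotically flat vacuum solution the limit $\Mi$ exists and determines the
solution at large $r$. Given $x_0>0$, if $m|\Mi|$ is small enough, the solution extends
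uniquely to $x\ge x_0$, where
\begin{equation}
n=-\frac{4\Mi}{3r}\e^{-x}\,[1+O(m\Mi)],\qquad
E=\Mi\Big(1+x+\frac{x^2}3\Big)\e^{-x}\,[1+O(m\Mi)].\label{yuk}
\end{equation}
These relations may be differentiated with respect to $\Mi$.
\end{lemma}

\noindent{\it Proof.} Put $q=\phi/x^2$ and $\kappa=4FL/P-2+\phi$. Equation~\eqref{alg}
reads $J=-q\kappa$. Near the origin it determines $\mu$ as a smooth function of
$(n,\phi,q)$. This function vanishes for $n=q=0$ and has linear part $n/2-q$.
Differentiating $J=-q\kappa$ and using Eq.~\eqref{bi}, we get
$x\mu_x=\phi/(FN)-x(q\kappa)_x/(2L)$. Since $W+P\chi/r=3V$, Eq.~\eqref{tt} becomes
\[
2xF\phi_x+\frac{PF}{2L}x^3(q\kappa)_x=-\phi(2-\phi)+x^2\,[3V+P\phi(y-\mu)].
\]
The last bracket vanishes for $n=q=0$, and $\kappa=2$ at the origin. This equation and
Eq.~\eqref{bi} therefore take the form
\begin{equation}
xn_x=(2+o_1)\phi,\qquad x\phi_x=(\tfrac12+o_2)x^2n-(1+o_3)\phi,\label{far}
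\end{equation}
where the $o_i$ are smooth functions of $(n,\phi,q)$ vanishing at the origin.

Let $v_\pm=n\pm2\phi/x$. Along an asymptotically flat solution,
$\partial_xv_\pm=\pm v_\pm+o(1)(|v_+|+|v_-|)$ as $x\to\infty$. So $v_+^2-v_-^2$ is
eventually non-decreasing, and it tends to zero. Hence $|v_+|\le|v_-|$ and
$\partial_xv_-^2\le-(2-o(1))v_-^2$. The solution is thus $O(\e^{-3x/4})$.

Now let $w_\pm=xn\pm(n+2\phi)$. Equation~\eqref{far} gives
$\partial_xw_\pm=\pm w_\pm+\mathcal R_\pm$, with $\mathcal R=O(|w|^2)$ and
$\partial_w\mathcal R=O(|w|)$ uniformly in $x\ge x_0$. By the decay just proved,
\[
w_+=-\int_x^\infty\e^{x-x'}\mathcal R_+dx',\qquad
w_-=\zeta\e^{-x}-\int_x^\infty\e^{x'-x}\mathcal R_-dx'
\]
for a constant $\zeta=-8m\Mi/3$. For any $\zeta$, the right-hand side is a contraction
at large $x$ in the norm $\sup\e^{2x/3}|w|$. For small $\zeta$, it is a contraction on
all of $x\ge x_0$ in the norm $\sup\e^{x}|w|$. The fixed point is smooth in $\zeta$ and
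equals $(0,\zeta\e^{-x})+O(\zeta^2\e^{-2x})$, which gives Eq.~\eqref{yuk}. \hfill$\Box$

\medskip
If $\Mi=0$, the exterior is flat with $\mu=0$ down to the surface, because $\mu=0$ is a
simple root of Eq.~\eqref{alg}. In the rest of this section $\Mi\ne0$.

\subsection{Vainshtein Region}

Let $r_2=x_0/m$ and $\omega=x^2+2|E|/r$.

\begin{lemma}\label{L3}
Fix $K>0$. Take $x_0$ small, $\Lambda$ large, and then $m|\Mi|$ small. On any vacuum
interval $[r',r_2]$ with $r'\ge\Lambda|\Mi|$ on which $-1<\mu\le K$,
\begin{equation}
\Big|\frac E\Mi-1\Big|\le C\Big(\frac{|\Mi|}r+x_0^2\Big),\qquad
|n|+|\phi|+r|n'|\le C\frac{|\Mi|}r,\qquad\Big|\frac{rE'}E\Big|\le C\omega,\label{mid}
\end{equation}
where $C$ depends only on $a,b,K$. In particular, $A$ has the sign of $\Mi$, and $|A|$
increases strictly inward.
\end{lemma}

\noindent{\it Proof.} We argue by continuity from $r_2$, assuming
$\frac12\le E/\Mi\le2$ and $|n|\le C_1|\Mi|/r$. Let $\bar A=|\Mi|/(m^2r^3)$. Then
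$\bar A\le|A|\le4\bar A$, and $|n|\le\bar A$ if $C_1x_0^2\le1$.

We claim that $|\mu|\le C\bar A$. For small $\mu$ and $\bar A$, Eq.~\eqref{weak} gives
$|\mu|\le C(|A|+|n|+|\phi|)$. As $\phi=x^2(A+V)/2$ and $x\le x_0$, this implies
$|\mu|\le C\bar A$. By continuity, the bound persists from $r_2$ as long as $\bar A$ is
below a small fixed number. Further inward it follows from $-1<\mu\le K$.

Consequently $|\phi|+x^2|\mu|+x^2|n|\le C|\Mi|/r$. Equations~\eqref{rr} and \eqref{E}
now give $r|n'|\le C|\Mi|/r$ and $|E'|\le C\omega|\Mi|/r$, with $C$ independent of
$C_1$. Integrate from $r_2$, using Eq.~\eqref{yuk}. Choosing first $C_1$ large, and then
$x_0$ small and $\Lambda$ large, we improve both assumptions and obtain
Eq.~\eqref{mid}. The last statement follows from $rA'/A=-3+rE'/E$. \hfill$\Box$

\medskip
On such an interval, Eq.~\eqref{weak} gives a rule for crossing any fixed level $c$ with
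$bc^2\ne1$:
\begin{equation}
\mu(r)=c\quad\Longrightarrow\quad A(r)=\Psi(c)+O(|\Mi|/r)=\Psi(c)+O(1/\Lambda).\label{cross}
\end{equation}

\subsection{Bounds on the Asymptotic Mass}

From now on we use the following fact repeatedly. The quantities $r^2W$ and $r^2P$ are
quadratic forms in $(r,\chi)$, and $\chi$ is increasing. A bound on $\chi$ at one radius
therefore bounds them at all smaller radii, however large $\chi/r$ may become there.

\begin{lemma}\label{L4}
There are $x_0,\Lambda,K,\delta$, depending only on $a,b$, with the following property.
Every regular, asymptotically flat star with $R<r_2$ and $m|\Mi|\le\delta$ satisfies
\begin{equation}
-Cm^2R^3\le\Mi\le R,
\end{equation}
and $\mu\le K$ on $[\max(R,\Lambda|\Mi|),r_2]$. If $\Mi>0$, then $\mu<c_0$ on this
interval, for a constant $c_0>0$ with $|b|c_0^2\le1/2$.
\end{lemma}

\noindent{\it Proof for $\Mi>0$.} Choose $c_0$ so small that $\Psi(c_0)<0$. Since $A>0$,
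Eq.~\eqref{cross} prevents $\mu$ from reaching $c_0$. If $R\ge\Lambda\Mi$ we are done.
Otherwise let $\bar r=\Lambda\Mi$. By Eq.~\eqref{mid}, $M(\bar r)\ge\frac34\Mi$ when
$\delta$ is small. Further inward, $F\le1$ as long as $M\ge0$, and
$\chi\le(1+c_0)\bar r$. So Eq.~\eqref{tt} changes $M$ on $[R,\bar r]$ by at most
$Cm^2\bar r^3\le C\Lambda^3\delta^2\Mi$. For small $\delta$ we get $M(R)\ge\Mi/2$, and
$F>0$ gives $R>\Mi$.

\medskip\noindent{\it Proof for $\Mi<0$.} Let $B$ be a large constant. Follow the
solution inward from $r_2$ until either $r=R$ or $A+V=-B$.

We first show that $\mu$ stays bounded on the way. In the cases covered by
Lemma~\ref{L1}(ii), $\mu$ would have to reach $c_1$ before $c_2$. Since $A$ decreases
inward, this contradicts Eq.~\eqref{cross}, so $\mu<c_2$. In the remaining case, $b=0$
and $a\ge0$, Eqs.~\eqref{Psi} and \eqref{cross} give $A+V\le-2B+1$ at $\mu=B$, so
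$\mu<B$. In both cases $|A|$ is bounded as well. For small $\delta$ this keeps
$r>\Lambda|\Mi|$, so Lemma~\ref{L3} applies throughout.

If we reach the surface, the bound on $|A|$ gives $|\Mi|\le Cm^2R^3$, as claimed. It
remains to rule out $A+V=-B$ at some $\bar r>R$.

If $b<0$, or $b=0$ and $a<0$, then $|b\mu^2-1|\ge1$ and $\mu<c_2$. Equation~\eqref{weak}
bounds $|A+V|$ independently of $B$, so large $B$ is not attained.

In the other cases there is a constant $C_0$, independent of $B$, such that for
$r\le\bar r$
\[
r^2W\ge-C_0\bar r^2,\qquad P\ge-C_0,\qquad P<0\ \Longrightarrow\ \chi\le C_0\bar r .
\]
For $b>0$ this follows from $\chi\le(1+c_2)\bar r$. For $b=0$, $a\ge0$ it follows from
the explicit forms of $W$ and $P$ on $\mu>-1$.

Put $\bar M=-M(\bar r)$, so that $\frac12Bm^2\bar r^3\le\bar M\le\bar r$. Wherever
$-\bar M\le M\le0$ we have $r^2F\le\sqrt3\,\bar r^2$. Since $\chi'>0$, Eq.~\eqref{tt}
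shows that $M$ increases inward across such a stretch by at most $Cm^2\bar r^3$, with
$C$ depending only on $C_0$. For large $B$ we conclude that $M\le-\bar M/2$ on
$[R,\bar r]$. As long as $N\ge1/2$, Eq.~\eqref{rr} then gives
\[
rF^2\nu'\le m^2\bar r^2\,(-\tfrac14B+\tfrac32C_0)<0 .
\]
Thus $N$ grows inward, and the inequality holds down to $R$. But $\eta=\nu(R)-\nu>0$
inside the star requires $\nu'(R)\ge0$, a contradiction. \hfill$\Box$

\section{Absence of Unscreened Stars}\label{S4}

We now prove Theorem~\ref{T1}, passing to subsequences whenever needed.

\subsection{Convergence Away from the Center}

By Eq.~\eqref{adm} and the bound on $\rho$, $R\to R_0>0$. By Lemma~\ref{L4},
$\Mi\to M_0\in[0,R_*]$. Fix $r_1=\Lambda R_*$.

On compact subsets of $[r_1,\infty)$, $\mu$ is bounded, so Eqs.~\eqref{rr} and \eqref{E}
converge to the vacuum Einstein equations. The limit is a Schwarzschild metric. Since
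$m\Mi\to0$, we may let $x_0\to0$ in Eq.~\eqref{mid}. This fixes both the mass and the
normalization of the lapse:
\begin{equation}
N,\ F\ \to\ (1-2M_0/r)^{1/2}.\label{schw}
\end{equation}
The convergence is uniform on $[r_1,\infty)$, because $|n|+|\phi|\le C/r$ there.

On $(0,r_1]$ the functions $\chi$, $r^2W$ and $r^2P$ are uniformly bounded. Integrating
Eq.~\eqref{tt} gives
\begin{equation}
\Big|M(r)-M(r_1)+\int_r^{r_1}4\pi\rho r'^2dr'\Big|\le
Cm^2\Big(1+\sup_{[r,r_1]}F\Big).\label{mass}
\end{equation}
As $F^2=1-2M/r$, it follows that $F$ is uniformly bounded on every interval $[r_0,r_1]$
with $r_0>0$. The right-hand side is therefore $O(m^2)$ there.

The term $m^2P/N$ in Eq.~\eqref{rr} could still matter if the surface approached a
horizon. We show that it does not. Fix a small $N_*>0$. Outside the star,
Eqs.~\eqref{rr} and \eqref{mass} extend Eq.~\eqref{schw} inward as long as $N\ge N_*/2$.
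Suppose that $N=N_*$ somewhere outside the star. Then $M_0>0$, and at the outermost such
point $2M_0<r<3M_0$ and $\mathcal K\equiv r^2\,dN/d\ell\to M_0$, where $d\ell=dr/F$. The
field equations imply the Komar identity
\[
\frac{d\mathcal K}{d\ell}=4\pi(\rho+3p)Nr^2+\frac{m^2}2Nr^2
\big(I^t{}_t-I^r{}_r-2I^\theta{}_\theta\big).
\]
For $N\le1$, the last term is bounded by $Cm^2(1+d\chi/d\ell)$. Move inward by a proper
distance of at most $18M_0N_*$. For small $N_*$, the radius stays above $M_0$, since $F$
is bounded there. Also $\mathcal K$ changes by at most $CN_*^2+Cm^2$, so
$\mathcal K>M_0/2$ and $dN/d\ell>1/(18M_0)$. Then $N$ would reach zero, contradicting
regularity. Hence $N(R)>N_*$, and because $N=N(R)\e^{-\eta}$ inside the star,
\begin{equation}
N_*\e^{-\eta_{\max}}\le N\le2\qquad\text{on }[0,r_1].\label{Nb}
\end{equation}
Equation~\eqref{rr} is now the TOV equation up to $O(m^2)$.

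Next, $F$ is bounded below on $[r_0,r_1]$. Otherwise $F(r')\to0$ at some points $r'$.
Equation~\eqref{mass} gives $F^2\le o(1)+C(r-r')$ just outside them, where also
$M/r\ge1/4$. Equation~\eqref{rr} then gives $\nu'\ge C^{-1}/[o(1)+r-r']$ on an interval
of fixed length. The integral diverges, contradicting Eq.~\eqref{Nb}.

So $\nu$ is uniformly Lipschitz on $[r_0,r_1]$, and $M$ is uniformly Lipschitz up to
$O(m^2)$. By the Arzel\`a-Ascoli theorem, $(\nu,M)$ converges locally uniformly on
$r>0$. The limit solves the TOV equations with $0\le\eta\le\eta_{\max}$ on $(0,R_0)$, and
it is Schwarzschild outside. By Eq.~\eqref{rr}, $\nu'$ also converges locally uniformly.

Since the density is bounded, the limiting mass function has a value $M_c$ at $r=0$.
If $M_c>0$, then $F^2<0$ near the center. If $M_c<0$, then $r\nu'\to-1/2$ and
$\eta\to-\infty$. Both are impossible, so $M_c=0$ and
\[
M_0=\lim\int_0^R4\pi\rho r^2dr\ge M_*>0 .
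\]
The limit has $\nu'\ge0$, so its density is non-increasing in $r$ and positive near the
center. Hence $\nu'>0$ for $r>0$, and the limit is a regular GR star with radius $R_0$
and mass $M_0$.

\subsection{Conditions on the Parameters}

We now know that $\Mi\to M_0>0$. At any fixed $r\ge r_1$ we thus have $A\to\infty$, while
$-1<\mu<c_0$. Dividing Eq.~\eqref{weak} by $A$ gives
\[
b\mu^2=1+O(M_0/r)+o(1).
\]
Since $r$ may be arbitrarily large, $b>0$. The root $+1/\sigma$ is excluded by
$\mu<c_0$. Therefore $\mu=-1/\sigma+O(M_0/r)+o(1)$, and $\mu>-1$ gives $b\ge1$.

Going inward from $r_2$, the function $\mu$ passes from near $0$ to near $-1/\sigma$,
while $A$ increases. For $-1/\sigma<c_1<c_2<0$ it reaches $c_2$ before $c_1$. By
Eq.~\eqref{cross}, $\Psi(c_1)\ge\Psi(c_2)$. Lemma~\ref{L1}(i) now gives $s\le s_*$.

Finally, Eq.~\eqref{quad} holds exactly for each star of the sequence, and its
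coefficients converge locally uniformly on $r>0$. Hence $\Delta\ge0$ in the limit. On an
interval $(r,\infty)$ where $\Delta>0$, the two roots stay apart. The continuous
function $\sigma\mu$ is the smaller root at large $r$, so it is the smaller root
throughout. Thus $\chi\to\chi_0$, and $\chi_0$ is non-decreasing there.

\subsection{Behavior at the Center}

It remains to bound $\mu$ near $r=0$. We know that $b>0$, and $y$ is bounded by
Eq.~\eqref{Nb}. Suppose $|\phi|\le1/2$ and $\mu\ge K'$, with $K'$ large. In
Eq.~\eqref{alg} the bracket is then at least $b\mu^2$, while $pP\ge0$ and
$|PJ|\le C\mu^4$. Hence $\hat\phi\le Cm^2\mu^2$, and
$\hat E=\hat\phi-m^2V/2<-m^2$. In other words,
\begin{equation}
|\phi|\le\tfrac12\ \text{ and }\ \hat E\ge-m^2\quad\Longrightarrow\quad\mu<K'.\label{imp}
\end{equation}
Equations~\eqref{E} and \eqref{rr} can be written as
\begin{equation}
r\hat E'+3\hat E=\frac{8\pi\rho-r^2\hat\phi^2+m^2r^2W\hat\phi}{2F},\qquad
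\nu'=r\,\frac{\hat\phi(2-\phi)+8\pi p-m^2J}{2F^2}.\label{in}
\end{equation}
At the center, $\phi=0$ and $\hat E=4\pi\rho/3>0$. As long as $\mu\le K'$ and
$|\phi|\le1/2$, the first equation gives $\hat E\le C$. It also gives
$r\hat E'\ge3m^2-Cm^4r^2>0$ whenever $\hat E=-m^2$. So $\hat E\ge-m^2$ and
$|\phi|\le Cr^2$. By Eq.~\eqref{imp} and continuity, these bounds and $\mu<K'$ hold on an
interval $[0,r_0]$ independent of $m$.

There $\nu'=O(r)$ and $\phi=O(r^2)$ uniformly. Hence $N$, $F$ and $p$ converge uniformly
up to the center, and so does $\hat E$, by Eq.~\eqref{in}. On $[r_0,r_1]$ we have
$\chi/r\le\chi(r_1)/r_0$. This proves Theorem~\ref{T1}. \hfill$\Box$

\section{Screened Stars in Non-Minimal Model}

\subsection{Existence and Uniqueness}

We prove Theorem~\ref{T2} by matching an exterior family to an interior family at a
large fixed radius $r_1$.

{\it Exterior family.} Let $\Mi\in[M_0/2,2M_0]$ and $\vartheta=A/(1+A)\in[0,1]$. Then
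$\phi=\omega[\vartheta+(1-\vartheta)V]/2$. After division by $m^2(1+A)$, the vacuum form
of Eq.~\eqref{alg} is smooth in $(\mu,\vartheta,n,\omega)$. At $n=\omega=0$ it reads
\[
\vartheta(b\mu^2-1)-(1-\vartheta)\mu D(\mu)=0 .
\]
By Lemma~\ref{L1}(i), this has a simple root $\mu_*(\vartheta)$ on the whole closed
interval $[0,1]$, decreasing from $0$ to $-1/\sigma$. The implicit function theorem
extends it to a smooth root $\mu(\vartheta,n,\omega)$ for small $n$ and $\omega$. For
small $m$, it agrees at $r_2$ with the root of Lemma~\ref{L2}.

If $x_0$ is small and $r_1$ is large, Lemma~\ref{L3} keeps $n$ and $\omega$ small. So the
solution of Eqs.~\eqref{rr} and \eqref{E} with this root exists down to $r_1$. By
Eq.~\eqref{mid}, $r\vartheta'=-3\vartheta(1-\vartheta)+O(\omega)$ and
$rn',r\omega'=O(\omega)$. Therefore
\[
\chi'=1+\mu_*-3\vartheta(1-\vartheta)\frac{d\mu_*}{d\vartheta}+O(\omega)
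\ge1-\frac1\sigma-O(\omega)>0 .
\]
For $r\ge r_2$, Lemma~\ref{L2} gives $\chi'=1+O(m)$.

Let a dot denote $\partial/\partial\Mi$. Smoothness of the root gives
$x^2|\dot\mu|+|\dot\phi|\le C(|\dot E|/r+x^2|\dot n|)$. Equations~\eqref{E} and
\eqref{rr} then give
\[
|\dot E'|\le C\omega\,(|\dot E|/r+x^2|\dot n|),\qquad
r|\dot n'|\le C\,(|\dot E|/r+\omega|\dot n|).
\]
At $r_2$ we have $\dot E=1+O(x_0^2)$ and $|\dot n|\le2/r_2$. Assume $|\dot E|\le2$ and
$|\dot n|\le C_1/r$, and integrate inward as in Lemma~\ref{L3}. Both assumptions improve,
and we obtain $\dot E=1+O(x_0^2+M_0/r_1)$. The exterior data at $r_1$ thus form a graph
$N=\Gamma_m(E)$ over a neighborhood of the GR value $E_0(r_1)$. Its slope is bounded
independently of $m$. By the argument leading to Eq.~\eqref{schw},
$\Gamma_m(E)\to1-E/r_1$.

{\it Interior family.} Fix the central pressure, and put $N(0)=\e^\lambda N_0(0)$ and
$\tau=\nu-\nu(0)$. At $m=0$, Eq.~\eqref{alg} is $2\hat\phi F$ times Eq.~\eqref{quad},
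with $\hat\phi>0$. Since $\Delta>0$ on $[0,r_1]$, the smaller root remains simple for
$|\lambda|\le\lambda_0$, with $\lambda_0$ small. It extends to a smooth function of
$(r^2,\hat E,N,p,m^2)$ near the GR star. Equation~\eqref{in} then becomes a system for
$(\hat E,\tau)$. It differs from the TOV system, which does not involve $\lambda$, by
$m^2$ times smooth terms.

We solve it near the center as in GR~\cite{RS}. Write the two right-hand sides of
Eq.~\eqref{in} as $\mathcal S$ and $r\mathcal T$. Then
\[
\hat E(r)=\int_0^1v^2\mathcal S(vr)\,dv,\qquad\tau(r)=\int_0^rr'\mathcal T(r')\,dr' .
\]
For small $r_0$ this is a contraction on $[0,r_0]$ in the norm
$\sup|\hat E|+r_0^{-1}\sup|\tau|$. The same estimate applies to derivatives with respect
to $r^2$ and the parameters.

Beyond $r_0$ we have $\tau'>0$, so we use $\tau$ as the independent variable. Then $\rho$
and $p$ are given, piecewise continuous functions of $\tau$, and the surface lies at a
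fixed value of $\tau$. The equations are smooth in all other variables. Hence $R-R_0$ and
$M(R)-M_0$ are $O(m^2)$, and
\[
E(r_1)=E_0(r_1)+O(m^2),\qquad N(r_1)=\e^\lambda N_0(r_1)+O(m^2),
\]
with errors that remain $O(m^2)$ after differentiation in $\lambda$. By the chain rule,
$\chi'$ is a smooth function of $(r^2,\hat E,N,p,\rho,m^2)$. At equal $\tau$ we thus have
$\chi'=\chi_0'+O(|\lambda|+m^2)>0$.

{\it Matching.} The mismatch $N(r_1)-\Gamma_m(E(r_1))$ of the interior solution equals
$(\e^\lambda-1)N_0(r_1)+o(1)$. Its $\lambda$-derivative is
$\e^\lambda N_0(r_1)+O(m^2)>0$. For small $m$ it therefore has exactly one zero in
$[-\lambda_0,\lambda_0]$. The two values of $\mu$ at $r_1$ then agree, because
Eq.~\eqref{alg} has only one root near $-1/\sigma$. The matched solution is an admissible
star.

Conversely, take any admissible stars with this central pressure and $m\to0$. By
Theorem~\ref{T1} they converge to the given GR star, so $\lambda\to0$ and $\Mi\to M_0$.
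By Sec.~\ref{S4}, $\mu$ is bounded and $\hat E$ converges uniformly. Since $\Delta>0$,
$\sigma\mu$ is close to $z_-$ on all of $[0,r_1]$, so the star belongs to the interior
family. By Lemma~\ref{L2} and the simplicity of the root, it belongs to the exterior
family as well. For small $m$ it is therefore the matched solution. \hfill$\Box$

\subsection{Restrictions on the Compactness}

We finally examine the conditions on $\Delta$ and $\chi_0$ for $b>1$ and $s<s_*$. In this
subsection all quantities refer to the GR star, whose central redshift is $y_c=y(0)$.

The function $\psi=M(r)/r^3$ is non-increasing. The function
$Y=FN'/r=N(\psi+4\pi p)/F$ obeys Buchdahl's identity $Y'=N\psi'/F$~\cite{Buchdahl}. Hence
\[
(Y/\psi)'=-4\pi pN\psi'/(F\psi^2)\ge0 .
\]
As $Y/\psi=1$ outside the star, we have $N/F\le Y/\psi\le1$ everywhere. Now use
$1+k=(1+F)Y/(2N\psi)$, $rF'\ge-(1-F^2)/F$ and $r\nu'=(1+k)(1/F-1)$. They give
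\begin{equation}
0\le k\le y,\qquad0\le r\nu'\le y(1+y),\qquad k'\ge-(2+k)\nu'.\label{ky}
\end{equation}
The last relation is an equality inside a star of uniform density. Differentiating
Eq.~\eqref{quad}, we also have
\begin{equation}
\sigma\chi_0'=\sigma+z_-+\frac{Prk'+2\sigma(s+z_-)(1+y)r\nu'}{2\sqrt\Delta}.\label{chip}
\end{equation}
There are three consequences.

{\it Stars of small redshift.} By Eq.~\eqref{ky}, $\Delta=1+O(y_c)$, $z_-=-1+O(y_c)$ and
$P=2(1-s)+O(y_c)>0$. Equation~\eqref{chip} gives $\chi_0'\ge1-1/\sigma-O(y_c)$. So
Theorem~\ref{T2} applies whenever $y_c$ is below a constant depending only on $a$ and
$b$. The region \eqref{nec} is therefore sharp, up to its boundary.

{\it The case $s<-1$.} Here $\Delta\le(1+ay)^2-(s^2-1)(b-1)y^2$, which is negative just
above
\begin{equation}
y_*=\frac1{|a|+\sqrt{(s^2-1)(b-1)}}<1 .
\end{equation}
Since $y$ takes every value in $(0,y_c]$, Theorem~\ref{T1} requires $y_c\le y_*$.
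Integrating $Y\ge M_0/R_0^3$ through the star gives Buchdahl's inequality
$N(0)\le[3F(R_0)-1]/2$. Therefore
\begin{equation}
\frac{M_0}{R_0}\le\frac{2y_*(3+2y_*)}{9(1+y_*)^2}<\frac5{18}.\label{comp}
\end{equation}
This is the critical value found in Ref.~\cite{AMT} for uniform density. Here it holds
for every equation of state in our class, and no admissible star on any other branch can
evade it as $m\to0$.

{\it The case $|s|<1$.} Here $\Delta\ge(1+ay)^2+(1-s^2)(b-1)y^2>0$ for every GR star.
This establishes for general density profiles the real root found in the examples of
Ref.~\cite{AMT}. A real root is not sufficient, however. Take a star of uniform density
approaching the Buchdahl limit. Just below its surface, $k\to1$, $y\to2$, $r\nu'\to4$ and
$z_-\to-s$, so that
\[
\sigma\chi_0'\to\sigma-s-\frac{6(1-s^2)}{2\sigma+s}.
\]
This is negative if $2b-a+5s^2<6$, for example if $a=0$ and $1<b<3$. For such parameters,
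sufficiently compact uniform stars of GR are not limits of admissible stars.

\section{Summary and Discussion}

We have determined, apart from borderline cases, which admissible stars dRGT massive
gravity allows at small graviton mass. The ratio $\chi/r$ is uniformly bounded, so the
unscreened branch of Ref.~\cite{YKON} is never realized. The screened star has
$\chi/r\simeq1-\beta_3^{-1/2}$ for $R\ll r\ll r_V$. There are no admissible stars when
$\beta_3<1$, including the minimal model with an arbitrarily stiff core, or when
$\beta_2+\beta_3>s_*\sqrt{\beta_3}$. For the other parameters, the graviton mass can
remove parts of the GR mass-radius curve, as in Eq.~\eqref{comp}, but it cannot move the
curve by a finite amount as $m\to0$. Under the conditions of Theorem~\ref{T2}, the shift
is $O(m^2)$.

These results have a definite scope. We used the diagonal ansatz with $r$ as a global
coordinate, so throats and cosmological asymptotics are not covered. Neither are
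continuations through a degenerate $\sqrt{g^{-1}f}$, which Ref.~\cite{GM} allows. We have
not excluded configurations with $|\Mi|>\delta/m$, nor computed $\delta$ or the threshold
on $m$. Existence remains undecided when $b=1$ or $s=s_*$, and when $\Delta$ or $\chi_0'$
just touches zero.

We have also not studied stability. Aoki and Mizuno~\cite{AM} found ghost or gradient
instabilities of the screened solution in the $\Lambda_2$ decoupling limit. If these
persist in the full theory, our results leave no other admissible star to take its place.

\end{document}
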